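\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\uH}{\underline H}
\newcommand{\oB}{\overline B}
\newcommand{\sub}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Top}{Top}
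\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[The simple modules in $\OO_{S,\theta}$]{Restriction to Levi subalgebras and the simple modules in the categories $\OO_{S,\theta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomasini's categories $\OO_{S,\theta}$ consist of weight modules which are cuspidal for one Levi subalgebra and completely reducible over another. We determine the simple objects of all these categories, in every type, by a decidable criterion involving Kazhdan--Lusztig polynomials. The classification stated by Tomasini for a subfamily turns out to be false. It becomes true for the modules generated over the second Levi subalgebra by their cuspidal part. We list these modules explicitly, including all the cases he left open.
\end{abstract}

\maketitle

\section{Introduction}

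The first question in a branching problem is whether the restricted module is completely reducible. For infinite dimensional modules this can fail even when the subalgebra is a Levi subalgebra $\fl$ of a simple Lie algebra $\g$. With dual pairs in view, Tomasini \cite{To} raised the following problem.

{\bf Problem $\mathcal P(\fl)$:} Determine the simple weight $\g$-modules which are direct sums of simple highest weight $\fl$-modules.

He attached a category $\OO_{S,\theta}$ of modules with this restriction property to any subsets $\theta\subset S$ of a basis $\Phi$ of the root system. His main theorem \cite[Theorem 4.4]{To} concerns the case $S=\Phi$, $\emptyset\neq\theta\ne\Phi$. It excludes the pairs $(\g,\Phi\setminus\theta)$ in the list
\begin{equation}\label{excl}
\begin{gathered}
(B_n,\alpha_1),\quad (D_n,\alpha_1),\quad (D_n,\alpha_{n-1}),\quad (D_n,\alpha_n),\\
(E_6,\alpha_1),\quad (E_6,\alpha_6),\quad (E_7,\alpha_7).
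\end{gathered}
\end{equation}
For the other pairs, it states that the category vanishes outside types $A$ and $C$. It also states that the simple objects have degree $1$, unless $\Phi\setminus\theta$ is an end node of $A_n$.

Both statements are incorrect. We show that $\OO_{S,\theta}$ is non zero exactly when all components of $S\setminus\theta$ have type $A$ or $C$ (Theorem \ref{nontriv}), and we locate the error in Remark \ref{error}. The classification problem is therefore open for all pairs, and we prove two results about it.

The first one (Theorem \ref{main}) determines the simple objects of $\OO_{S,\theta}$ for all $\g$, $S$ and $\theta$. The case $S=\theta$ decides when an arbitrary simple highest weight module is completely reducible over a standard Levi subalgebra. The answer is a criterion which can be checked by a finite computation, not a closed list.

The second one (Theorem \ref{tight}) is a closed list. It describes the simple objects to which Tomasini's method does apply, which we call \emph{tight}. For these we prove his statement and settle the remaining cases. Tight modules exist for every pair in \eqref{excl}.

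We do not treat Problem $\mathcal P(\fl)$ for modules outside the categories $\OO_{S,\theta}$, such as highest weight modules restricted to a non standard Levi subalgebra.

Restrictions of generalized Verma modules are studied by Kobayashi \cite{Ko} and Kitagawa \cite{Ki}. Grantcharov \cite{Gr} compares semisimplicity before and after twisted localization, for subalgebras containing the cuspidal Levi subalgebra. Our proof starts from the classical idea, going back to \cite{PRV}, that restriction to a Levi subalgebra is a limit of tensor products. This brings in projective functors \cite{BG}, Soergel's theory \cite{So} and the relative hard Lefschetz theorem \cite{EW}. The list of tight modules comes from quadratic relations in the enveloping algebra. Such relations and their highest weights are known in other contexts, see \cite{Jo,Pe,Pr}.

Section 2 collects the tools. Section 3 gives a necessary condition and a sufficient condition for membership in $\OO_{S,\theta}$. Sections 4 and 5 contain the two classifications. Section 6 shows that the semisimplicity statements of \cite{To} fail as well.

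{\bf Conventions:} The Lie algebra $\g$ is simple, complex and finite dimensional, and $0\in\N$. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki, and long roots have square length $2$. References to \cite{To} are to its arXiv version.

\section{Weight modules}

Fix a Cartan subalgebra $\h$ and a basis $\Phi$ of the roots. Let $Q$ be the root lattice, and let $e_\gamma,f_\gamma$ be root vectors of weights $\pm\gamma$ with $[e_\gamma,f_\gamma]=\gamma^\vee$. For $I\subset\Phi$ we write $\sub I$ for the root subsystem spanned by $I$, $\sub I^+$ for its positive part, $Q_I=\Z I$ and $Q_I^+=\N I$. The standard parabolic subalgebra is $\mathfrak p_I=\fl_I\oplus\fn_I^+$. The opposite nilradical is $\fn_I^-$, and $\fl_I'=[\fl_I,\fl_I]$.

A \emph{weight module} is finitely generated and $\h$-diagonalizable, with finite dimensional weight spaces. The \emph{degree} of an $\h$-diagonalizable module is the supremum of its weight multiplicities. The module is \emph{bounded} if its degree is finite.

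\subsection{The category $\OO$}

We use \cite{Hu} for standard facts. Let $\Delta_I(\nu)$, $L_I(\nu)$, $P_I(\nu)$ be the Verma, simple and indecomposable projective modules in the category $\OO$ of $\fl_I$. The index $I$ is dropped when $I=\Phi$.

A root $\gamma$ is \emph{integral} for $\nu$ if $\langle\nu,\gamma^\vee\rangle\in\Z$. The integral roots in $\sub I$ have a Weyl group $W_I(\nu)$, which is a standard parabolic subgroup of the Coxeter group $W(\nu)$. The weight $\nu$ is \emph{$I$-dominant} if $\langle\nu+\rho,\gamma^\vee\rangle\notin\Z_{<0}$ for all $\gamma\in\sub I^+$. In that case $\OO^I_\nu$ denotes the block whose simple objects are the $L_I(y\cdot\nu)$, $y\in W_I(\nu)$.

We say that an $\fl_I$-module $X$ is \emph{locally in $\OO$} if it is a union of objects of $\OO$ and has finite dimensional weight spaces. It is then the direct sum of its block components $\pr^I_\nu X$, each of finite length. Put $d_I=\prod_{\gamma\in\sub I^+}(1-e^{-\gamma})$. For $I$-dominant $\nu$ we have
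\begin{equation}\label{coef}
[X:L_I(\nu)]=\text{the coefficient of $e^\nu$ in }d_I\ch X.
\end{equation}

Let $I\subset K$ and $\fu=\fl_K\cap\fn_I^+$. Let $\Ind$ be parabolic induction from $\fl_I\oplus\fu$ to $\fl_K$. For $X\in\OO_\nu^K$, let $\Top X$ be the sum of the weight spaces with weights in $\nu+Q_I$. The next two lemmas are well known.

\begin{lemm}\label{top}
Let $\nu$ be $K$-dominant.
\begin{enumerate}
\item $\Top\pr_\nu^KX=\pr_\nu^I(X^{\fu})$ for every $\fl_K$-module $X$ in $\OO$.
\item $\Ind:\OO_\nu^I\to\OO_\nu^K$ is left adjoint to $\Top$, is fully faithful, and sends $P_I(\mu)$ to $P_K(\mu)$.
\item If all integral roots in $\sub K$ lie in $\sub I$, then $\Ind$ and $\Top$ are inverse equivalences.
\end{enumerate}
\end{lemm}
\begin{proof}
All weights occurring in $\OO^K_\nu$ are $\le\nu$, so $\fu$ kills $\Top X$. The functor $\Top$ is exact. It sends $L_K(\mu)$ to $L_I(\mu)$ if $\mu\in W_I(\nu)\cdot\nu$, and to $0$ otherwise. The functor $\Ind$ is exact and preserves Verma modules, and $\Top\Ind=\mathrm{id}$. Frobenius reciprocity now gives (1) and (2). In case (3), $\Top$ kills no simple object, so the counit is an isomorphism.
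\end{proof}

\begin{lemm}\label{descent}
Let $\gamma$ be a simple root of the system of roots in $\sub I$ integral for $\nu$, with $\langle\nu+\rho,\gamma^\vee\rangle>0$. Let $E$ be a finite dimensional $\g$-module with weights in $Q$. Then $\langle\nu'+\rho,\gamma^\vee\rangle>0$ for every composition factor $L_I(\nu')$ of $E\otimes L_I(\nu)$.
\end{lemm}
\begin{proof}
If $\nu'\in\nu+Q$ satisfies the inequality, then $d_I\ch L_I(\nu')$ is skew for the dot action of $s_\gamma$. This follows from the Kazhdan--Lusztig formula and the identity $P_{y,w}=P_{sy,w}$ for $sw<w$. Counting dimensions in each $W_I(\nu)$-orbit shows that these elements form a basis of the skew elements. Multiplication by $\ch E$ preserves skewness.
\end{proof}

\subsection{Projective functors and Soergel modules}\label{soergel}

Let $\lambda_0$ and $\xi$ be dominant weights with $\xi-\lambda_0\in Q$. Put $W=W(\lambda_0)$. Let $W_{\lambda_0}$ and $W_J$ be the dot stabilizers of $\lambda_0$ and $\xi$, and let $w_J$ be the longest element of $W_J$.

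By \cite{BG}, every projective functor $\OO_\xi\to\OO_{\lambda_0}$ is a direct sum of indecomposable ones $\Theta_x$. Here $x\in W$ is longest in $W_JxW_{\lambda_0}$, and $\Theta_x$ is characterized by $\Theta_x\Delta(\xi)=P(x\cdot\lambda_0)$. We write $\Theta_x^*$ for its two-sided adjoint.

Let $\uH_x$ be the Kazhdan--Lusztig basis of the Hecke algebra of $W$, normalized by $\uH_s^2=(v+v^{-1})\uH_s$. Write
$$\uH_y\uH_x=\sum_w h_{y,x,w}\uH_w.$$
Then $h_{y,x,w}\in\N[v,v^{-1}]$ is invariant under $v\mapsto v^{-1}$, and its degree is at most the length of $x$. We set $\deg0=-\infty$.

Let $R$ be the symmetric algebra of the reflection representation of $W$, generated in degree $2$, and let $R^J$ be its $W_J$-invariants. Let $B_x$ be the indecomposable self-dual Soergel bimodules, and put $\oB_x=\C\otimes_RB_x$. We need the following facts.

\begin{itemize}
\item[(S1)] The $\oB_x$ are indecomposable and pairwise non isomorphic. Homomorphisms between them have degree $\ge0$, and those of degree $0$ are scalar endomorphisms. The module $\oB_y\otimes_RB_x$ is the sum of the $\oB_w$ with graded multiplicities $h_{y,x,w}$ \cite{So,EW}.
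\item[(S2)] Let $x$ be longest in $W_Jx$ and $y$ longest in $yW_J$. There are a graded $(R^J,R)$-bimodule ${}^JB_x$ and a graded $R^J$-module $\oB_y^J$ with $B_x\cong R\otimes_{R^J}{}^JB_x$ and $\oB_y\cong\oB_y^J\otimes_{R^J}R$ \cite{Wi}.
\item[(S3)] Let $\lambda_0$ be regular. Soergel's functors $\VV$, from $\OO_{\lambda_0}$ to $R$-modules and from $\OO_\xi$ to $R^J$-modules, are fully faithful on projectives. We have $\VV P(w\cdot\lambda_0)\cong\oB_w$ and, for $x,y$ as in (S2),
$$\VV P(y\cdot\xi)\cong\oB^J_y,\qquad \VV\Theta_x\cong\VV(-)\otimes_{R^J}{}^JB_x.$$
On a projective object of $\OO_\xi$, the center of $\UU(\g)$ and $R^J$ induce the same algebra of endomorphisms \cite{So}.
\item[(S4)] Let $R$ act on the graded multiplicity space of $\oB_w$ in $\oB_y\otimes_RB_x$ by multiplication between the two factors. There is $\eta\in R$ of degree $2$ such that $\eta^i$ maps degree $-i$ isomorphically onto degree $i$, for all $i\ge0$ \cite[Theorem 1.2]{EW}.
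\end{itemize}

\subsection{Cuspidal modules}\label{cusp}

Let $\Sigma\subset\Phi$. A weight $\fl_\Sigma$-module is \emph{cuspidal} if all root vectors of $\fl_\Sigma$ act injectively. Non zero cuspidal modules exist if and only if all components of $\Sigma$ have type $A$ or $C$ \cite{Fe,Ma}. Assume this is so. For $C$ simple and cuspidal, we denote by $L(C)$ the unique simple quotient of $V(C)=\UU(\g)\otimes_{\UU(\mathfrak p_\Sigma)}C$. Its space of $\fn_\Sigma^+$-invariants is $C$.

In the usual coordinates of each component of $\Sigma$, take the roots $\epsilon_1-\epsilon_j$ ($j>1$) in type $A$, and $\epsilon_1+\epsilon_j$ ($j\geq1$) in type $C$. Together they form a basis $\Gamma$ of $Q_\Sigma$, and the $f_\gamma$, $\gamma\in\Gamma$, commute. Put $\sigma=\sum_{\gamma\in\Gamma}\gamma$.

Let $\DD$ be Ore localization at these $f_\gamma$. For $t\in\C\Sigma$, Mathieu's twisted localization $\DD^tX$ is $\DD X$ twisted by an automorphism of the localized algebra. This automorphism is a conjugation by complex powers of the $f_\gamma$. It fixes their centralizer, sends $h\in\h$ to $h+t(h)$, and preserves every two-sided ideal. The functor $\DD^t$ is exact.

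We call a weight $\lambda$ \emph{$\Sigma$-bounded} if $L_\Sigma(\lambda)$ is bounded. These weights are listed in \cite[\S\S8--9]{Ma}.

\begin{theo}[Mathieu {\cite{Ma}}, see also {\cite[\S2]{Gr}}]\label{mathieu}
Every simple cuspidal $\fl_\Sigma$-module has the form $C=\DD^tL_\Sigma(\lambda)$, where $\lambda$ is $\Sigma$-bounded and the $f_\gamma$, $\gamma\in\Gamma$, act injectively on $L_\Sigma(\lambda)$. Conversely, for such a $\lambda$ this module is simple and cuspidal for generic $t$. The $f_\gamma$ act injectively on $L(\lambda)$, the functor $\DD^t$ commutes with induction from $\mathfrak p_\Sigma$, and $L(C)\cong\DD^tL(\lambda)$.
\end{theo}

Here and below, \emph{generic} means outside a countable union of proper algebraic subsets. When $\Sigma=\emptyset$, we have $\sigma=t=0$ and $L(C)=L(\lambda)$.

\begin{lemm}\label{stable}
Let $\lambda'$ be $\Sigma$-bounded and $L=L(\lambda')$. The weight multiplicities of $L$ are bounded on each $Q_\Sigma$-coset. For each $\mu$, the map $L_{\mu-k\sigma}\to(\DD L)_{\mu-k\sigma}$ is bijective for $k\gg0$.
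\end{lemm}
\begin{proof}
The first claim holds because $L$ is a quotient of $\UU(\fn_\Sigma^-)\otimes L_\Sigma(\lambda')$. Suppose that $f=\prod_{\gamma\in\Gamma}f_\gamma$ is injective on $L$. Then $(\DD L)_\mu$ is the increasing union of the spaces $f^{-k}L_{\mu-k\sigma}$, whose dimensions are bounded. This gives the second claim.

Otherwise some $f_\gamma$ is locally nilpotent. Then $\DD L=0$, and the set of weights of $L$ is $s_\gamma$-stable. The first simple root of the component of $\gamma$ has a negative coefficient in $s_\gamma\sigma$. Hence $s_\gamma(\mu-k\sigma)\not\le\lambda'$ and $L_{\mu-k\sigma}=0$ for $k\gg0$.
\end{proof}

\section{The category $\OO_{S,\theta}$}

\subsection{Definition}

\begin{defi}[{\cite[Definition 3.6]{To}}]
Let $\theta\subset S\subset\Phi$ and $\Sigma=S\setminus\theta$. A weight $\g$-module $M$ belongs to the full subcategory $\OO_{S,\theta}$ when
\begin{enumerate}
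\item the root vectors of $\fl_\Sigma$ act injectively on $M$;
\item $M$ is a direct sum of simple highest weight $\fl_\theta$-modules;
\item $\fn_S^+$ acts locally finitely on $M$.
\end{enumerate}
\end{defi}

By Fernando's theorem \cite[Theorem 4.18]{Fe}, each simple object is $L(C)$ for a unique simple cuspidal $\fl_\Sigma$-module $C$. Conversely, every $L(C)$ satisfies (1) and (3), and is locally in $\OO$ over $\fl_\theta$. So we have to decide when $L(C)$ is semisimple over $\fl_\theta$.

From now on we write $C=\DD^tL_\Sigma(\lambda)$ as in Theorem \ref{mathieu}, and $M=L(C)$. We put
$$\theta_0=\{\beta\in\theta:\ \beta\perp\Sigma\},\qquad\fk=\fl_{\theta_0}.$$
Distinct simple roots have non positive scalar product. Hence an element of $Q_\theta^+$ is orthogonal to $\Sigma$ only if it lies in $Q_{\theta_0}$.

The algebras $\fl_\Sigma'$ and $\fl'_{\theta_0}$ commute. The part of $L(\lambda)$ with weights in $\lambda+Q_{\Sigma\cup\theta_0}$ is $L_{\Sigma\cup\theta_0}(\lambda)$, which is an outer tensor product. Localizing, we obtain for every weight $\mu$ of $C$ an isomorphism of $\fk$-modules
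\begin{equation}\label{slice}
\bigoplus_{\mu'\in\mu+Q_{\theta_0}}M_{\mu'}\cong L_{\theta_0}(\mu)^{\oplus\dim C_\mu}.
\end{equation}
This holds for $\DD^tL(\lambda)$ and $\DD^tL_\Sigma(\lambda)$ whatever the value of $t$.

\subsection{First properties}

Consider the following condition:
\begin{equation}\tag{N}
\text{no root in $\sub\theta\setminus\sub{\theta_0}$ is integral for $\lambda+t$.}
\end{equation}

\begin{prop}\label{nec}
If $L(C)\in\OO_{S,\theta}$, then {\rm(N)} holds.
\end{prop}
\begin{proof}
Each weight vector of $C$, of weight $\mu$ say, generates a copy of $L_\theta(\mu)$. Since $M=\UU(\g)L_\theta(\mu)$, the $\fl_\theta$-module $M$ is a sum of quotients of modules $E\otimes L_\theta(\mu)$, with $E$ as in Lemma \ref{descent}.

If (N) fails, some simple root $\gamma$ of the integral system in $\sub\theta$ lies outside $\sub{\theta_0}$. Pick $\alpha\in\Sigma$ not orthogonal to $\gamma$. All the weights $\mu+k\alpha$, $k\in\Z$, occur in $C$, and $\langle\mu+k\alpha+\rho,\gamma^\vee\rangle$ takes both signs. This contradicts Lemma \ref{descent}.
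\end{proof}

\begin{theo}\label{nontriv}
Suppose that $\langle\mu+\rho,\gamma^\vee\rangle\notin\Z_{\le0}$ for all weights $\mu$ of $C$ and all $\gamma\in\sub\theta^+$. Then $L(C)\in\OO_{S,\theta}$. Consequently, $\OO_{S,\theta}\neq0$ if and only if all components of $S\setminus\theta$ have type $A$ or $C$.
\end{theo}
\begin{proof}
Looking at the weights $\mu+k\alpha$ again, we see that (N) holds. By \eqref{slice} and Lemma \ref{top}(3), a weight vector of $C$ generates a simple module $L_\theta(\mu)$. By Lemma \ref{descent}, every $\fl_\theta$-composition factor of $M$ then has a $\theta$-dominant highest weight. A block contains only one such simple module, and it has no self-extension in $\OO$. So $M$ is semisimple over $\fl_\theta$.

After twisting any $C$ by a generic character of $\fl_\Sigma$, no root of $\sub\theta$ is integral. The hypothesis then holds, which proves the last statement.
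\end{proof}

\begin{rema}\label{error}
This contradicts \cite[Theorem 4.4]{To}, and a direct counterexample is easy to give. Take $\g=\mathfrak{sl}_3$, $\Sigma=\{\alpha\}$ and $\theta=\{\beta\}$, and twist $C$ by a generic character. The Casimir operator shows that $V(C)$ is simple, and its weight multiplicities are unbounded. On $V(C)$ the vector $e_\beta$ is locally nilpotent and $\beta^\vee$ has no integer eigenvalue. So $V(C)$ is a direct sum of simple Verma $\fl_\theta$-modules.

The error lies in the proof of \cite[Lemma 4.6]{To}, where a cyclic semisimple module is taken to be simple. In our example, for a weight vector $u\in C$, the vector $f_{\alpha+\beta}u$ generates a sum of two non isomorphic simple $\fl_\theta$-modules.
\end{rema}

\section{Classification of the simple modules in $\OO_{S,\theta}$}

Put $W=W(\lambda)$ and $W_0=W_{\theta_0}(\lambda)$. Write $\lambda=w\cdot\lambda_0$, with $\lambda_0$ dominant and $w\in W$ longest in $wW_{\lambda_0}$. Let $\XX$ be the set of $x\in W$ such that $x$ is longest in $xW_{\lambda_0}$ and $x\cdot\lambda_0$ is $\Sigma$-bounded. Let $\Lambda$ be the set of $\theta_0$-dominant weights in $\lambda+Q$. We define
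\begin{align*}
b(x,w)&=\max_{y\in W_0}\deg h_{y,x,w}&&(x\in W),\\
\ell(\nu)&=\#\{\gamma\in\sub{\theta_0}^+:\langle\nu+\rho,\gamma^\vee\rangle=0\}&&(\nu\in\Lambda).
\end{align*}
For $x\in\XX$ and $\nu\in\Lambda$, let $m_x(\nu)$ be the coefficient of $e^{\nu-k\sigma}$ in $d_\theta\ch L(x\cdot\lambda_0)$ for $k\gg0$. By Lemma \ref{stable}, it is well defined and depends only on $\nu+Q_\Sigma$. Explicitly, write the Kazhdan--Lusztig formula as $\ch L(x\cdot\lambda_0)=\sum_\mu c_{\mu,x}\ch\Delta(\mu)$, and let $\mathcal K$ be the partition function of the roots of $\fn_\theta^+$. Then
\begin{equation}\label{mx}
m_x(\nu)=\sum_\mu c_{\mu,x}\,\mathcal K(\mu-\nu+k\sigma)\qquad(k\gg0).
\end{equation}

\begin{theo}\label{main}
Let $\theta\subset S\subset\Phi$ be arbitrary, and let $C=\DD^tL_\Sigma(\lambda)$ be a simple cuspidal $\fl_\Sigma$-module. The following are equivalent:
\begin{enumerate}
\item $L(C)$ belongs to $\OO_{S,\theta}$.
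\item {\rm(N)} holds, and the center of $\UU(\fl_\theta)$ acts semisimply on $L(C)$.
\item {\rm(N)} holds, and $m_x(\nu)=0$ for all $x\in\XX$ and $\nu\in\Lambda$ such that $\ell(\nu)<b(x,w)$.
\end{enumerate}
These modules exhaust the simple objects of $\OO_{S,\theta}$.
\end{theo}

Note that $t$ enters condition (3) only through (N).

\subsection{Restriction and projective functors}

In this subsection and the next, $\pr_\nu$ means $\pr_\nu^{\theta_0}$. Fix $\nu\in\Lambda$ and put $\fn=\fn_{\theta_0}^+$. Let $\zeta$ be a large integer multiple of the sum of the roots of $\fn$. It is a character of $\fk$. The weight $\xi=\nu+\zeta$ is dominant, its stabilizer $W_J$ lies in $W_0$, and $w_J$ has length $\ell(\nu)$. For $x$ longest in $W_JxW_{\lambda_0}$, we set
$$T_x=\Top\bigl(\Theta_x^*L(\lambda)\bigr)\otimes\C_{-\zeta}\ \in\ \OO^{\theta_0}_\nu,$$
where $\Top$ goes from $\OO_\xi$ to $\OO_\xi^{\theta_0}$.

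\begin{prop}\label{res}
Let $E$ be a finite dimensional weight $\fk$-module with weights in $Q$. For $x$ longest in $xW_{\lambda_0}$, put $a_x=[E\otimes L(x\cdot\lambda_0):L_{\theta_0}(\nu)]$. Then $a_x=0$ unless $x$ is longest in $W_JxW_{\lambda_0}$. For $\zeta$ large enough,
$$\pr_\nu(E\otimes L(\lambda))\cong\bigoplus_xT_x^{\oplus a_x}.$$
\end{prop}
\begin{proof}
We may assume $E$ simple, of highest weight $\kappa$. Let $F$ be the finite dimensional module $L(\kappa+\zeta)$. Grade $\UU(\fn)$ by the sum of the coefficients of the simple roots outside $\theta_0$. Then $F^*$ is a quotient of $\UU(\fn)\otimes(E\otimes\C_\zeta)^*$. By the usual presentation of $F^*$, the kernel lies in degrees greater than $\min_{\alpha\notin\theta_0}\langle\kappa+\zeta,\alpha^\vee\rangle$.

Let $X\in\OO_{\lambda_0}$. Restriction to degree $0$ is an embedding of $\fk$-modules
$$(F\otimes X)^{\fn}=\Hom_{\fn}(F^*,X)\hookrightarrow E\otimes X\otimes\C_\zeta.$$
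The weights of $X$ are $\le\lambda_0$. So the vectors of $X$ with weights in $\nu-\kappa+Q_{\theta_0}$ are killed by all elements of $\UU(\fn)$ above some degree, which is independent of $X$ and $\zeta$. For large $\zeta$, the embedding is therefore bijective on all weight spaces with weights in $\xi+Q_{\theta_0}$. Lemma \ref{top}(1) gives
$$\pr_\nu(E\otimes X)\otimes\C_\zeta\cong\Top\pr^\Phi_\xi(F\otimes X).$$

The functor $\pr^\Phi_\xi(F\otimes-)$ is projective, so it is a sum of functors $\Theta_x^*$ with some multiplicities $a_x'$. For $x'$ longest in $x'W_{\lambda_0}$ we have
$$[\Top\Theta_x^*L(x'\cdot\lambda_0):L_{\theta_0}(\xi)]=\dim\Hom(\Theta_x\Delta(\xi),L(x'\cdot\lambda_0))=\delta_{x,x'}.$$
Taking $X=L(x'\cdot\lambda_0)$ yields the vanishing statement and $a'_x=a_x$. Now take $X=L(\lambda)$.
\end{proof}

\begin{prop}\label{Tx}
We have $T_x\ne0$ if and only if $b(x,w)\ge0$. Moreover the following are equivalent:
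\begin{enumerate}
\item[(a)] $T_x$ is semisimple;
\item[(b)] the center of $\UU(\fk)$ acts on $T_x$ by scalars;
\item[(c)] $b(x,w)\le\ell(\nu)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first reduce to regular $\lambda_0$. Let $\lambda_1\in\lambda_0+Q$ be regular dominant. Translation onto the walls sends $L(w\cdot\lambda_1)$ to $L(w\cdot\lambda_0)$, and its adjoint sends $P(x\cdot\lambda_0)$ to $P(x\cdot\lambda_1)$. So replacing $\lambda_0$ by $\lambda_1$ does not change $\Theta_x^*L(w\cdot\lambda_0)$.

Put $\ell=\ell(\nu)$, and let $Y$ be the set of $y\in W_0$ which are longest in $yW_J$. We have $\uH_{w_J}\uH_x=\pi\uH_x$, where $\pi$ is symmetric of degree $\ell$, and $v^\ell\pi$ is the graded rank of the free $R^J$-module $R$. Thus
$$\pi\,h_{y,x,w}=\sum_{y'\in Y}h_{y,w_J,y'}\,h_{y',x,w}\qquad(y\in W_0).$$
Since $\deg h_{y,w_J,y'}\le\ell$, the maximum defining $b(x,w)$ is attained on $Y$.

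Let $P=\bigoplus_{y\in Y}P(y\cdot\xi)$ and $A=\End(P)$. By Lemma \ref{top}(2), $P$ is induced from a projective generator of $\OO_\xi^{\theta_0}$. Hence this block is equivalent to the category of finite dimensional right $A$-modules, and $T_x\otimes\C_\zeta$ corresponds to $\Hom(\Theta_xP,L(\lambda))$. By (S3), $A=\End(\bigoplus_y\oB^J_y)$ is graded. It embeds in $\End(\bigoplus_y\oB_y)$. So by (S1) it is non negatively graded, and its radical is $A_{>0}$.

For a finite sum $K$ of shifts of modules $\oB_u$, let $\mathsf m(K)$ be the quotient of $\Hom_R(\oB_w,K)$ by the maps which are not split injective. This is the graded multiplicity space of $\oB_w$, and it is an additive functor of $K$. For $P'$ projective, $\mathsf m(\VV P')$ is naturally dual to $\Hom(P',L(\lambda))$. So the $A$-module attached to $T_x$ is dual to the graded module
$$V=\bigoplus_{y\in Y}V_y,\qquad V_y=\mathsf m\bigl(\oB_y^J\otimes_{R^J}{}^JB_x\bigr).$$
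By (S2), $\oB_y\otimes_RB_x\cong\oB_y^J\otimes_{R^J}R\otimes_{R^J}{}^JB_x$. As $R$ is free over $R^J$, this gives an isomorphism of graded $R$-modules
\begin{equation}\label{free}
\mathsf m(\oB_y\otimes_RB_x)\cong V_y\otimes_{R^J}R.
\end{equation}
Here $R$ acts on the left hand side as in (S4), and $R^J$ acts on $V_y$ through $A$. Hence $V_y$ has graded dimension $v^{-\ell}h_{y,x,w}/\pi$. This proves the first assertion.

Assume (c). Each $h_{y,x,w}/\pi$ is then symmetric of degree $\le0$, hence constant. So $V$ is concentrated in one degree and is killed by $A_{>0}$. This gives (a), which clearly implies (b).

Assume (b). The center of $\UU(\g)$ acts on $\fn$-invariants through the center of $\UU(\fk)$, so it acts on $V$ by scalars. By (S3), $R^J_{>0}$ kills $V$. Therefore \eqref{free} is a module over $R/R^J_{>0}R$, an algebra which vanishes in degrees $>2\ell$. Thus $\eta^{\ell+1}$ acts by zero, and (S4) gives $\deg h_{y,x,w}\le\ell$ for all $y\in Y$. This is (c).
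\end{proof}

\begin{lemm}\label{bdd}
In Proposition \ref{res}, if $a_x\neq0$ and $T_x\neq0$, then $x\in\XX$.
\end{lemm}
\begin{proof}
We may assume $E$ simple. Put $L=L(x\cdot\lambda_0)$. For $\nu'\in\nu+Q_\Sigma$, let $Z_{\nu'}$ be the space of $\fk$-highest weight vectors of weight $\nu'$ in $E\otimes L$. Its dimension is $[E\otimes L:L_{\theta_0}(\nu')]$, because $\Delta_{\theta_0}(\nu')$ is projective.

The condition $b(x,w)\ge0$ does not involve $\nu'$. So by the two propositions, $\dim Z_{\nu'}$ is at most the length of $\pr_{\nu'}(E\otimes L(\lambda))$. By Lemma \ref{stable}, this length is bounded independently of $\nu'$.

Let $\fl'_\Sigma$ act on $E\otimes L$ through the second factor. Then $\bigoplus Z_{\nu'}$ is a non zero bounded submodule. Hence $L$ contains a non zero bounded $\fl'_\Sigma$-submodule $Z$. The highest weight vector of $L$ lies in $U'Z$ for some finite dimensional $\operatorname{ad}\g$-stable subspace $U'\subset\UU(\g)$. The $\fl'_\Sigma$-module $U'Z$ is bounded and contains $L_\Sigma(x\cdot\lambda_0)$.
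\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{nec} we may assume (N). The $\theta$-dominant weights in $\lambda+t+Q$ are then the $\nu+t$ with $\nu\in\Lambda$. Fix such a $\nu$. Let $\Ind$ be induction from $\fk$ to $\fl_\theta$. Put $\fu^-=\fl_\theta\cap\fn^-_{\theta_0}$, and let $E^+$ and $E^-$ be the even and odd parts of the exterior algebra of $\fu^-$.

For $x\in\XX$, put $M_x=\DD^tL(x\cdot\lambda_0)$, so that $M_w=M$. By Lemma \ref{stable}, $M_x$ is locally in $\OO$ over $\fl_\theta$. By Lemma \ref{top}(3), $M_x\cong\Ind H_x$ for some $\fk$-module $H_x$. Thus $M_x\cong\operatorname{Sym}(\fu^-)\otimes H_x$ over $\fk$. The Koszul complex of $\fu^-$ splits over $\fk$, and so
\begin{equation}\label{koszul}
E^+\otimes M_x\cong H_x\oplus(E^-\otimes M_x).
\end{equation}

The $f_\gamma$, $\gamma\in\Gamma$, commute with $\fl'_{\theta_0}$. Hence $M_x\cong\DD L(x\cdot\lambda_0)\otimes\C_{t+k\sigma}$ as $\fk$-modules, for every $k\in\Z$. A block component vanishes as soon as finitely many given weight spaces do. Apply this to the kernel and cokernel of $L(x\cdot\lambda_0)\to\DD L(x\cdot\lambda_0)$, tensored with $E^\pm$. By Lemma \ref{stable} we get, for $k\gg0$ and all $x\in\XX$,
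\begin{equation}\label{shift}
\pr_{\nu+t}(E^\pm\otimes M_x)\cong\pr_{\nu-k\sigma}\bigl(E^\pm\otimes L(x\cdot\lambda_0)\bigr)\otimes\C_{t+k\sigma}.
\end{equation}
Put $a_x^\pm=[E^\pm\otimes L(x\cdot\lambda_0):L_{\theta_0}(\nu-k\sigma)]$. We have $d_\theta=d_{\theta_0}(\ch E^+-\ch E^-)$. So \eqref{coef}, \eqref{koszul} and \eqref{shift} give
\begin{equation}\label{pos}
m_x(\nu)=a_x^+-a_x^-=[H_x:L_{\theta_0}(\nu+t)]\ge0.
\end{equation}

Now form the modules $T_x$ for the weight $\nu-k\sigma$, with $\zeta$ large enough for both $E^+$ and $E^-$. Put $T_x'=T_x\otimes\C_{t+k\sigma}$. By \eqref{shift}, Proposition \ref{res} and Lemma \ref{bdd},
$$\pr_{\nu+t}(E^\pm\otimes M)\cong\bigoplus_{x\in\XX}(T_x')^{\oplus a_x^\pm}.$$
We insert this in \eqref{koszul} for $x=w$, and cancel by the Krull--Schmidt theorem, using \eqref{pos}. The result is the branching law
\begin{equation}\label{branch}
\pr^\theta_{\nu+t}L(C)\cong\bigoplus_{x\in\XX}(\Ind T_x')^{\oplus m_x(\nu)}.
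\end{equation}

If (3) holds, all the summands in \eqref{branch} are semisimple by Proposition \ref{Tx} and Lemma \ref{top}(3). So (3) implies (1). It is clear that (1) implies (2).

Assume (2), and let $m_x(\nu)\neq0$. By (N), the stabilizer of $\nu+t+\rho$ in the Weyl group of $\fl_\theta$ lies in that of $\fk$. So the Harish-Chandra map from the center of $\UU(\fl_\theta)$ to the center of $\UU(\fk)$ is an isomorphism on completions at this point. The two centers therefore have the same image in $\End(T_x')$, and this image consists of scalars. Proposition \ref{Tx} gives $b(x,w)\le\ell(\nu)$. This proves (3). \qed

\begin{rema}
Condition (3) can be checked by a finite computation. For $x\in\XX$, consider the series
$$G_x(q,u)=\sum_{k\ge0}\sum_\nu\sum_\mu c_{\mu,x}\,\mathcal K(\mu-\nu+k\sigma)\,q^ku^{\operatorname{ht}(\lambda_0-\nu)},$$
where $\nu$ runs over the elements of $\Lambda\cap(\lambda_0-Q^+_{\Phi\setminus\Sigma})$ with $\ell(\nu)<b(x,w)$. It is a finite signed sum of generating functions of lattice points in rational polyhedra. Hence it is a computable rational function, whose denominator is a product of factors $1-q^iu^j$ (see \cite[Chapter 4]{St}). By \eqref{mx}, its coefficient of $u^j$ is a polynomial in $q$ plus $(1-q)^{-1}\sum m_x(\nu)$, the sum being over the $\nu$ with $\operatorname{ht}(\lambda_0-\nu)=j$. In view of \eqref{pos}, the second part of (3) holds exactly when none of the finitely many $G_x$ has a pole along $q=1$.
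\end{rema}

\section{Classification of the tight modules in $\OO_{\Phi,\theta}$}

In this section $S=\Phi$ and $\emptyset\ne\theta\neq\Phi$. For a weight $\mu$ of $C$, let $M[\mu]$ be the sum of the weight spaces of $M$ with weights in $\mu-Q_\theta^+$. Then $M=\bigoplus_\mu M[\mu]$ is the decomposition of $M$ into eigenspaces for the center $\mathfrak z$ of $\fl_\theta$.

\begin{defi}
The module $M=L(C)$ is \emph{tight} if it lies in $\OO_{\Phi,\theta}$ and $M=\UU(\fl_\theta)C$. Equivalently, each $M[\mu]$ is a direct sum of copies of $L_\theta(\mu)$.
\end{defi}

In effect, \cite[Lemma 4.6]{To} claims that every simple object is tight. Note that for $\Sigma=\{\alpha\}$, the condition on $\lambda$ in Theorem \ref{mathieu} is just $\langle\lambda,\alpha^\vee\rangle\notin\N$.

\begin{theo}\label{tight}
The module $L(C)$ is tight if and only if one of the following holds:
\begin{enumerate}
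\item $L(C)$ has degree $1$. In this case $\Sigma$ is connected, and either $\g$ has type $A$, or $\g$ has type $C$ and $\Sigma$ contains the long simple root.
\item $\Sigma=\{\alpha\}$, condition {\rm(N)} holds, and $(\g,\alpha,\lambda)$ appears in Table \ref{tab} up to a diagram automorphism.
\end{enumerate}
\end{theo}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$\g$&$\alpha$&Condition on $\lambda$\\
\hline
$\mathfrak{sl}_N$, $N\ge3$&$\alpha_1$&$(l_i-l_{i+1})(l_i+l_{i+1}-l_1-l_2-i+1)=0$, $\ 2\le i<N$\\
$\mathfrak{so}_N$, $N\ge7$&$\alpha_1$&$(l_i-l_{i+1})(l_i+l_{i+1}+\frac N2-i-1)=0$, $\ 1\le i<\frac N2$\\
$\mathfrak{so}_{2n}$, $n\ge5$&$\alpha_n$&$\lambda=(-1,\dots,-1,a)$ or $(-1,\dots,-1,a,0)$, $\ a\in\C$\\
$E_6$&$\alpha_1$&$\lambda=-3\varpi_1$\\
$E_7$&$\alpha_7$&$\lambda=-4\varpi_7$\\
\hline
\end{tabular}
\medskip
\caption{Here $\lambda=\sum l_i\epsilon_i$, with $l_{n+1}=0$ for $\mathfrak{so}_{2n+1}$.}\label{tab}
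\end{table}

The modules of degree $1$ are classified in \cite{BBL}, and infinite dimensional ones exist only in types $A$ and $C$. Each row of the table has solutions with $\langle\lambda,\alpha^\vee\rangle\notin\N$, for instance $(2-\frac N2)\epsilon_1$ in the second row. Condition (N) holds for generic $t$. So tight modules exist for every pair in \eqref{excl}.

\subsection{A first reduction}

\begin{lemm}\label{deg1}
If $L(C)$ has degree $1$, it is tight.
\end{lemm}
\begin{proof}
Let $M^+$ be the common kernel of the $e_\beta$, $\beta\in\theta$. It is stable under $f_\alpha$ for $\alpha\in\Sigma$. For a weight vector $m\in M^+$ we have $f_\alpha e_\beta e_\alpha m=e_\beta f_\alpha e_\alpha m\in\C e_\beta m=0$. Since $f_\alpha$ is injective, $e_\alpha m\in M^+$. So $M^+$ is $\fl_\Sigma$-stable, hence killed by $\fn_\Sigma^+$, hence equal to $C$.

The same argument for the contragredient module gives $M=C+\sum_{\beta\in\theta}f_\beta M$. Thus each $M[\mu]$ is a highest weight $\fl_\theta$-module with only one line of highest weight vectors. It is therefore simple.
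\end{proof}

The next lemma is a uniform version of the arguments in \cite[\S4.1]{To}. For $\delta\in Q$, write $\delta=\delta_\Sigma+\delta_\theta$ according to $Q=Q_\Sigma\oplus Q_\theta$.

\begin{lemm}
If $L(C)$ is tight, then $\delta_\Sigma$ is zero or a root for every root $\delta$.
\end{lemm}
\begin{proof}
Let $\delta$ be a positive counterexample of minimal height. There is a simple root $\alpha$ such that $\delta-\alpha$ is a root, and $\alpha\in\Sigma$ by minimality. Let $0\neq m\in C$. By tightness, $f_{\delta-\alpha}m$ is a sum of vectors $um'$, where $m'\in C$ and $u$ is a monomial of weight $-\delta_\theta$ in the $f_\beta$, $\beta\in\theta$.

Move $e_\delta$ to the right in $e_\delta um'$. Each iterated bracket which arises either lies in $\fn_\Sigma^+$, or has weight $\delta_\Sigma$ and so vanishes. Hence $e_\delta f_{\delta-\alpha}m=0$. But this vector is a non zero multiple of $e_\alpha m$, which contradicts cuspidality.
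\end{proof}

Apply the lemma to the sum of the simple roots and to the highest root. We find that $\Sigma$ is connected, and that the highest roots of $\g$ and of $\sub\Sigma$ have the same coefficients on $\Sigma$. Since $\Sigma$ has type $A$ or $C$, only three possibilities remain:
\begin{itemize}
\item $\g$ has type $A$;
\item $\g$ has type $C$ and $\Sigma$ contains the long simple root;
\item $(\g,\Sigma)$ appears in \eqref{excl}.
\end{itemize}

\subsection{Tightness and the annihilator}

Let $\II$ be the annihilator of $L(\lambda)$. By \S\ref{cusp}, it is also the annihilator of $\DD^{t'}L(\lambda)$ for every $t'$. It is stable under the adjoint group. Let $\Omega$ and $\Omega_\theta$ be the Casimir elements of $\g$ and $\fl_\theta$.

Restriction identifies $\lambda+\C\Sigma$ with $\mathfrak z^*$. So for $u$ central in $\UU(\fl_\theta)$, there is a unique $\hat u\in\UU(\mathfrak z)$ which acts as $u$ on $L_\theta(\mu)$ for all $\mu\in\lambda+\C\Sigma$.

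\begin{lemm}\label{ann}
If $L(C)$ is tight, then $u-\hat u\in\II$ for all such $u$. Conversely, if {\rm(N)} holds and $\Omega_\theta\in\UU(\mathfrak z)+\II$, then $L(C)$ is tight.
\end{lemm}
\begin{proof}
The first claim is clear. For the converse we use the following consequence of \eqref{slice} and Lemma \ref{top}(3). If (N) holds and all composition factors of $M[\mu]$ have highest weights in $\mu+Q_{\theta_0}$, then $M[\mu]$ is a direct sum of copies of $L_\theta(\mu)$.

First replace $t$ by a generic $t'$, for which (N) holds. By hypothesis $\Omega_\theta$ is a scalar on $M[\mu]$. So a composition factor $L_\theta(\mu-\kappa)$ satisfies $2(\mu+\rho,\kappa)=(\kappa,\kappa)$. If $\kappa\in Q_\theta^+\setminus Q_{\theta_0}$, this is a non trivial affine equation for $\mu\in\lambda+\C\Sigma$, and it fails by genericity. So $M[\mu]$ is a sum of copies of $L_\theta(\mu)$, and $u-\hat u\in\II$ for all $u$.

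Return to $t$. All composition factors of $M[\mu]$ now have the central character of $L_\theta(\mu)$. Their highest weights therefore lie in $W_\theta(\mu)\cdot\mu$, which is contained in $\mu+Q_{\theta_0}$ by (N).
\end{proof}

Suppose that $\Sigma=\{\alpha\}$ with $\alpha$ long, and let $z\in\mathfrak z$ satisfy $\alpha(z)=1$. Then $\hat\Omega_\theta$ is a quadratic polynomial in $z$ with leading coefficient $(\alpha,\alpha)=2$. So $L(C)$ is tight if and only if (N) holds and
\begin{equation}\label{quad}
\Omega_\theta-2z^2\in\C z+\C+\II.
\end{equation}

We shall use a standard fact. An $\operatorname{ad}\g$-stable subspace $U'\subset\UU(\g)$ lies in $\II$ if and only if its zero weight space kills the highest weight vector $v_\lambda$. Indeed, $U'v_\lambda$ is stable under the Borel subalgebra, so it is zero or contains $v_\lambda$.

\subsection{The first node in types $A$, $B$ and $D$}\label{first}

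In type $A$ we work with $\mathfrak{gl}_N$ and put $F_{ij}=E_{ij}$. For $\mathfrak{so}_N$, $N\ge5$, we put $i'=N+1-i$, $F_{ij}=E_{ij}-E_{j'i'}$ and $l_{i'}=-l_i$. Let $F$ be the matrix $(F_{ij})$, and take $z=F_{11}$. In both cases
$$\Omega-\Omega_\theta=\sum_{j>1}(F_{1j}F_{j1}+F_{j1}F_{1j}).$$
Thus $\Omega_\theta-2z^2\equiv-2(F^2)_{11}$ modulo $\C z+\C+\II$. So \eqref{quad} says that $G_{11}\in\II$ for some matrix $G=F^2+bF+c$, with $b,c\in\C$.

Under the adjoint action, the entries of $G$ span a quotient of $\C^N\otimes(\C^N)^*$. It is generated by $G_{11}$, the image of the tensor product of a highest and a lowest weight vector. Hence \eqref{quad} holds if and only if, for some $b$ and $c$, all the $G_{ii}$ kill $v_\lambda$. Let $\phi_i$ be the eigenvalue of $G_{ii}$ on $v_\lambda$.

For $\mathfrak{gl}_N$ we have $\phi_i=l_i^2+bl_i+c+\sum_{j>i}(l_i-l_j)$, and so
$$\phi_i-\phi_{i+1}=(l_i-l_{i+1})(l_i+l_{i+1}+N-i+b).$$
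Since $l_1\ne l_2$, the case $i=1$ forces $b=1-N-l_1-l_2$. We obtain the first row of Table \ref{tab}.

For $\mathfrak{so}_N$ we have $G_{ii}-G_{i'i'}=(2b+N-2)F_{ii}$. This forces $b=1-\frac N2$, and then $G_{ii}=G_{i'i'}$. The formula for $\phi_i$ holds with the term $j=i'$ omitted, so that
\begin{equation}\label{orth}
\phi_i-\phi_{i+1}=(l_i-l_{i+1})\bigl(l_i+l_{i+1}+\tfrac N2-i-1\bigr)\qquad(1\le i<\tfrac N2).
\end{equation}
We obtain the second row. By triality, it covers the three cases of type $D_4$.

\subsection{The other cases in type $A$}

Let $\g=\mathfrak{sl}_N$, and suppose that $\Sigma$ is not a single end node. Then $\theta$ has a component of type $A_{p-1}$ with $2\le p\le N-2$. Let $L(C)$ be tight. Apply Lemma \ref{ann} to the Casimir element of this component, and conjugate by the Weyl group. We get
$$\sum_{i<j,\ i,j\in K}E_{ij}E_{ji}\in\UU(\h)+\II$$
for every subset $K\subset\{1,\dots,N\}$ with $p$ elements. For $2\le p\le N-2$, the incidence matrix between pairs and $p$-element subsets is known to have rank $\binom N2$. So each $E_{ij}E_{ji}$ lies in $\UU(\h)+\II$, and acts by a scalar on each weight space. A simple weight module with this property has degree $1$, by \cite[Lemma 4.11]{To}. That lemma does not depend on Lemma 4.6 there.

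\subsection{Type $C$ case}

Let $\g=\mathfrak{sp}_{2n}$ and $\theta=\{\alpha_1,\dots,\alpha_{p-1}\}$ with $2\le p\le n$, and let $L(C)$ be tight. Let $E_{ij}$ be the basis of $\mathfrak{gl}_n\subset\g$. Choose root vectors $X_{ij}=X_{ji}$ for $\epsilon_i+\epsilon_j$ with $[E_{ij},X_{kl}]=\delta_{jk}X_{il}+\delta_{jl}X_{ik}$. Put $z=\sum_{i\le p}E_{ii}$.

The first $p-1$ coordinates are constant on $\lambda+\C\Sigma$. So Lemma \ref{ann} gives
$$\sum_{i,j\le p}E_{ij}E_{ji}-z^2\in\C z+\C+\II.$$
Applying $\operatorname{ad}X_{11}\operatorname{ad}X_{22}$ yields $8(X_{12}^2-X_{11}X_{22})\in\II$. By conjugation, $X_{ij}^2-X_{ii}X_{jj}\in\II$ for all $i<j$.

Consider the subalgebra $\mathfrak{sp}_4\cong\mathfrak{so}_5$ on the coordinates $i,j$. Up to a scalar, our element is the only quadratic highest weight vector of its weight. So it is proportional to $G_{15}$, in the notation of \S\ref{first} with $b=-\frac32$. The element $G_{15}$ generates the image of the traceless symmetric square of $\C^5$, which contains $G_{11}-G_{22}$ and $G_{22}-G_{33}$. Hence \eqref{orth} vanishes, for $N=5$, at the weight $(\frac{l_i+l_j}2,\frac{l_i-l_j}2)$. This reads
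$$l_j(l_i+\tfrac12)=0,\qquad l_i-l_j\in\{0,1\}\qquad(i<j).$$
If $l_n=0$, then $\lambda$ is dominant integral, which is impossible. So $\lambda$ is $(-\frac12,\dots,-\frac12)$ or $(-\frac12,\dots,-\frac12,-\frac32)$. Then $L(\lambda)$ is one half of the Weil representation, and $\DD^tL(\lambda)$ has degree $1$.

\subsection{The spin nodes in type $D$}

Let $\g=\mathfrak{so}_{2n}$ with $n\ge5$, and $\alpha=\alpha_n$. Let $H_i$ be the basis dual to the $\epsilon_i$, so that $z=\frac12\sum H_i$. Put $\omega_\gamma=e_\gamma f_\gamma+f_\gamma e_\gamma$ and
$$P_{ij}=\omega_{\epsilon_i+\epsilon_j}-\omega_{\epsilon_i-\epsilon_j}+2H_iH_j\qquad(i<j).$$
Then $\Omega_\theta-2z^2=\frac12\Omega-\frac12\sum_{i<j}P_{ij}$. The group of even sign changes acts on the elements $P_{ij}$, $H_i$ and $1$ by characters, which are pairwise distinct because $n\ge5$. So \eqref{quad} holds if and only if every $P_{ij}$ lies in $\II$.

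The element $P_{ij}$ is the difference of the Casimir elements of the two simple ideals of an $\mathfrak{so}_4$, that is, a multiple of its Pfaffian. Hence the $P_{ij}$ span the zero weight space of the copy of $\bigwedge^4\C^{2n}$ in $\UU(\g)$ formed by the $4\times4$ Pfaffians. As $P_{ij}v_\lambda=2(l_i+1)l_jv_\lambda$, condition \eqref{quad} is equivalent to $(l_i+1)l_j=0$ for all $i<j$. Since $l_{n-1}+l_n\ne0$, this is the third row.

\subsection{Type $E$ case}

Let $(\g,\alpha)$ be $(E_6,\alpha_1)$ or $(E_7,\alpha_7)$, and let $\varpi$ be the fundamental weight of $\alpha$. The root $\alpha$ is the first node of a subdiagram $D_m$, with $m=5$ or $m=6$ respectively.

Let $L(C)$ be tight, so that $\Omega_\theta-q(z)\in\II$ with $q$ quadratic of leading coefficient $2$. For $\tau$ in the Weyl group orbit of $\varpi$, let $\rho_\tau$ be the half sum of the positive roots orthogonal to $\tau$. Applying a conjugate of $\Omega_\theta-q(z)$ to $v_\lambda$, we get
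\begin{equation}\label{orbit}
(\lambda,\lambda+2\rho_\tau)=q((\lambda,\tau)).
\end{equation}

Let $\beta$ be a simple root orthogonal to $\alpha$. The Weyl group is transitive on ordered pairs of orthogonal roots, and $\varpi$ takes the value $1$ on the two roots $\epsilon_1\pm\epsilon_2$ of $D_m$. So there is $\tau$ with $(\tau,\alpha)=(\tau,\beta)=1$. For $u\in\langle s_\alpha,s_\beta\rangle$ we then have $\rho_{u\tau}=u\rho_\tau$. The alternating sum of \eqref{orbit} over these four weights $u\tau$ gives $0=4(\lambda,\alpha)(\lambda,\beta)$. Hence $(\lambda,\beta)=0$.

So $\lambda$ is determined by its restriction to $D_m$, which has the form $(l_1,l_2,0,\dots,0)$. The submodule generated by $C$ over the subalgebra of type $D_m$ is again tight, as one sees by taking the corresponding weight spaces in each $M[\mu]$. The second row of the table gives $l_1+l_2=2-m$ and $l_2(l_2+m-3)=0$. If $l_2=3-m$, then $l_1-l_2=m-4\in\N$, which is excluded. Therefore $\lambda=(2-m)\varpi$.

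Conversely, this weight is the first non zero point of the Wallach set. By \cite{Wa}, $L(\lambda)\cong\bigoplus_{k\ge0}L_\theta(\lambda-k\alpha)$ over $\fl_\theta$. So $\Omega_\theta-\hat\Omega_\theta\in\II$, and \eqref{quad} holds. Together with Lemma \ref{deg1}, this completes the proof of Theorem \ref{tight}. \qed

\section{Non semisimplicity of the category $\OO_{\Phi,\theta}$}

The semisimplicity results of \cite[\S5]{To} rest on the classification stated there. They are contradicted by the following statement.

\begin{prop}
Let $\emptyset\ne\theta\ne\Phi$. If $\OO_{\Phi,\theta}$ is non zero, it is not semisimple.
\end{prop}
\begin{proof}
Pick $\beta\in\theta\setminus\theta_0$. Choose $\lambda$ as in Theorem \ref{mathieu}, with $\langle\lambda,\beta^\vee\rangle=0$ and with generic values on the other simple coroots of $\theta$. Take $t$ generic. Then no root of $\sub\theta$ is integral for $\lambda+t$, and so $V(C)\in\OO_{\Phi,\theta}$.

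The map from $\UU(\g)\otimes_{\UU(\mathfrak p_\Sigma)}L_\Sigma(\lambda)$ onto $L(\lambda)$ kills $f_\beta\otimes v_\lambda$, so its kernel is non zero. The $f_\gamma$, $\gamma\in\Gamma$, act injectively on this kernel. Applying $\DD^t$, we see that $V(C)\to L(C)$ has a non zero kernel. So $V(C)$ is indecomposable and not simple.
\end{proof}

\begin{thebibliography}{PRV}

\bibitem[BBL]{BBL} G. Benkart, D. Britten, F. Lemire, \emph{Modules with bounded weight multiplicities for simple Lie algebras}, Math. Z. 225 (1997), 333--353.

\bibitem[BG]{BG} J. Bernstein, S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.

\bibitem[EW]{EW} B. Elias, G. Williamson, \emph{Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. 23 (2021); arXiv:1607.03271.

\bibitem[Fe]{Fe} S. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.

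\bibitem[Gr]{Gr} D. Grantcharov, \emph{On the structure and characters of weight modules}, arXiv:math/0409371.

\bibitem[Hu]{Hu} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\OO$}, Amer. Math. Soc., 2008.

\bibitem[Jo]{Jo} A. Joseph, \emph{Orbital varieties of the minimal orbit}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 17--45.

\bibitem[Ki]{Ki} M. Kitagawa, \emph{Construction of irreducible $\UU(\g)^{G'}$-modules and discretely decomposable restrictions}, arXiv:2410.17125.

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Restrictions of generalized Verma modules to symmetric pairs}, arXiv:1008.4544.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[PRV]{PRV} K. Parthasarathy, R. Ranga Rao, V. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

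\bibitem[Pe]{Pe} O. Per\v se, \emph{A note on representations of some affine vertex algebras of type $D$}, arXiv:1205.3003.

\bibitem[Pr]{Pr} V. Protsak, \emph{Minimal polynomials of simple highest weight modules over classical Lie algebras}, arXiv:1311.3992.

\bibitem[So]{So} W. Soergel, \emph{Kategorie $\OO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[St]{St} R. Stanley, \emph{Enumerative combinatorics}, vol. 1, Cambridge Univ. Press, 1997.

\bibitem[To]{To} G. Tomasini, \emph{Restriction to Levi subalgebras and generalization of the category $\OO$}, Ann. Inst. Fourier 63 (2013), 37--88; arXiv:1010.1347.

\bibitem[Wa]{Wa} N. Wallach, \emph{The analytic continuation of the discrete series II}, Trans. Amer. Math. Soc. 251 (1979), 19--37.

\bibitem[Wi]{Wi} G. Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), 4555--4632.

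\end{thebibliography}

\end{document}
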